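# Strange nonchaotic attractors without parameter exclusion in a threshold model of glacial cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitsui and Aihara found strange nonchaotic attractors (SNAs) numerically in conceptual models of glacial cycles, and left open the case of hybrid automata. This article proves that SNAs occur in a standard hybrid model, the threshold model of Huybers. Under an explicit inequality on the forcing amplitudes, and for every admissible threshold, all attractors are strange and typical orbits have a nonpositive Lyapunov exponent. Moreover, any change of the threshold, however small, moves infinitely many deglaciations by a fixed amount. The inequality holds for the 35-term astronomical forcing at the published parameter values. For slow ice growth and almost every frequency vector, the exponent is strictly negative on an open set of parameters, and all orbits synchronize exponentially with finitely many solutions.

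## 1 Introduction

The ice sheets of the late Quaternary grew slowly and collapsed rapidly, at intervals of about 100 kyr. The collapses, called *terminations*, are thought to be paced by the nearly quasiperiodic variations of insolation (Hays et al. 1976). The subject of this article is how the climate state then depends on the phase of this forcing.

Mitsui and Aihara (2014) computed Lyapunov and sensitivity exponents for five conceptual models. They concluded that four of them have a *strange nonchaotic attractor* (SNA) in the sense of Grebogi et al. (1984). They also conjectured that strange geometry explains the parameter sensitivity studied by Crucifix (2013), and asked what happens in models that are hybrid automata. Mitsui et al. (2015) and Ashwin et al. (2018) examined further oscillators, and Budd and Morupisi (2022) studied grazing in a nonsmooth model. The evidence for SNAs in this literature is numerical.

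Proofs are available in other settings. Herman (1983) and Bjerklöv (2005) treated projective cocycles, and Keller (1996) treated pinched maps. Hunt and Ott (2001) obtained robust SNAs from a topological obstruction, for maps that are not homotopic to the identity. Jäger (2009) and Rajasekar (2026) treated forced circle maps by excluding parameters. Fuhrmann (2016) obtained SNAs of flows at a bifurcation value. To my knowledge, none of these results applies to an ice age model under astronomical forcing.

Three theorems are proved here for the model of Huybers and Wunsch (2005) and Huybers (2011). Theorem 1 establishes strangeness and nonchaoticity. Theorem 2 derives parameter sensitivity from the same geometric cause. Both hold for every threshold and all rationally independent frequencies, and both apply at the published parameter values. Theorem 3 gives a strictly negative exponent on an open set of parameters.

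Section 2 fixes the definitions, and Section 3 describes the model. Section 4 determines the type of the attractors. Section 5 treats sensitivity and synchronization. Sections 6 and 7 discuss the results and their limits.

## 2 Quasiperiodically forced hybrid systems and attractors

### 2.1 Systems with reset

Let $\mathbb T^N=\mathbb R^N/(2\pi\mathbb Z)^N$ with $N\ge2$, and let Leb be its normalized Lebesgue measure. Let $\omega\in\mathbb R^N$ have rationally independent components. For $\varphi\in C^1(\mathbb T^N)$ and $p>\max\varphi$, consider

$$\dot\theta=\omega,\qquad \dot a=1,\qquad a\text{ is reset to }0\text{ when }a=p-\varphi(\theta).\tag{1}$$

A solution starts with $a=0$ at a date $t_0$, and its terminations are the later resets $t_1<t_2<\cdots$. Write $\dot\varphi=\omega\cdot\nabla\varphi$.

An orbit $\theta+\mathbb R\omega$ is called a *leaf*. For $X\subset\mathbb T^N$, put $X_\theta=\{t:\theta+t\omega\in X\}$, and let $\tilde X$ be the preimage of $X$ in $\mathbb R^N$. When $X$ is closed, the components of $\mathbb R\setminus X_\theta$ are called its *gaps*.

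### 2.2 Attractors

An attractor is the limit set of typical orbits in a neighborhood of it. It is *strange* if it is not piecewise differentiable, and *nonchaotic* if typical orbits have no positive Lyapunov exponent (Grebogi et al. 1984). In (1), a displacement of $a$ is multiplied by $D_n=\partial t_n/\partial t_0$ after $n$ terminations. The conditional Lyapunov exponent is therefore

$$\lambda=\limsup_{n\to\infty}\frac{\ln D_n}{t_n-t_0}.$$

Let $\mathcal A\subset\mathbb T^N\times\mathbb R$ be a limit set, with fibres $\mathcal A_\theta=\{a:(\theta,a)\in\mathcal A\}$. Call $\mathcal A$ *regular* over a nonempty open set $V$ if, for $\theta\in V$, the fibre is a union of a fixed finite number of closed intervals whose endpoints are continuous in $\theta$. The intervals may be points.

By Sard's theorem, a piecewise differentiable surface, or a volume bounded by one, is regular over some $V$. A *nowhere regular* attractor is thus strange.

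## 3 Model

### 3.1 Astronomical insolation forcing

After a shift of the phases, the normalized insolation is

$$F(\theta)=\sum_{i=1}^N A_i\cos\theta_i,\qquad A_i>0.\tag{2}$$

Mitsui and Aihara (2014) use the 35-term formula of De Saedeleer et al. (2013), and also a simplified three-term formula. Both are considered below, with the phases treated as independent, as in their article (see Appendix 1).

### 3.2 Huybers model

The ice volume grows at a constant rate $\eta$ until it reaches the threshold $h_0-\gamma F$. It then falls to zero during a fixed time $d$, and growth resumes. Let $a$ be the time since the last termination. In continuous time the model is (1), with

$$\varphi=KF,\qquad K=\gamma/\eta,\qquad p=d+h_0/\eta.$$

For forcing of unit variance, Huybers (2011) takes $\eta=1$ per kyr, $h_0=110$, $\gamma=25$ and $d=10$ kyr. Thus $K=25$ kyr and $p=120$ kyr.

### 3.3 Termination map

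Let $\theta$ be the phase at time zero. Then $t_{n+1}=T_\theta(t_n)$, where

$$T_\theta(s)=\min\{t:\ t+\varphi(\theta+t\omega)-p\ge s\}.$$

This map is strictly increasing, and it can jump where the orbit grazes the threshold. For periodic forcing such maps are well known (see Derks et al. 2021). Define

$$m(\theta)=\max_{r\ge0}\,[\varphi(\theta-r\omega)-r],\qquad S_\theta(t)=t+m(\theta+t\omega)-p.$$

The function $S_\theta$ is the running maximum of $t+\varphi(\theta+t\omega)-p$. It is nondecreasing, onto, and Lipschitz in $(\theta,t)$. Moreover $S_\theta\circ T_\theta=\mathrm{id}$, and $t-S_\theta(t)$ lies between two positive constants.

The corresponding maps of the torus are $S(z)=z+S_z(0)\omega$ and $T(z)=z+T_z(0)\omega$. The map $S$ is continuous, and the same formula lifts it to $\mathbb R^N$. The subscript $\theta$ is omitted when the leaf is clear.

No termination has its phase in the *forbidden set*

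$$G=\{m>\varphi\}\supset\{\dot\varphi<-1\}.$$

This set is open and does not depend on $p$. For $z\notin G$, one has $S_z'(0)=1+\dot\varphi(z)$ whenever the derivative exists.

Call a nonempty compact set $X$ *invariant* if $S(X)=X$. Such a set has uniformly bounded gaps on any leaf that it meets. Since leaves are dense, it meets every leaf.

**Lemma 1.** *Let $\mathcal A$ be the limit set of a solution, and let $X$ be the set of limit points of its termination phases. Then $X$ is invariant and disjoint from $G$. On $(-\infty,0)$, the set $X_\theta$ coincides with $\bigcup_{n\ge0}S_\theta^n(-\mathcal A_\theta)$.*

*Proof.* The first assertion holds because $S$ is continuous and $G$ is open. If $a\in\mathcal A_\theta$, then $-a\in X_\theta$, which gives one inclusion.

Conversely, let $t<0$, and let $\theta+t\omega$ be the limit of the phases at terminations $t_{n_i}$. Along a subsequence, the value of $a$ at the dates $t_{n_i}-t$ converges to some $a\in\mathcal A_\theta$, and the number $n$ of intervening terminations is constant. Hence $t=S_\theta^n(-a)$. ∎

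## 4 Dynamical systems analysis

### 4.1 A topological obstruction

Call an open set $U\subset\mathbb T^N$ *spanning* if some component of $\tilde U$ is invariant under $(2\pi\mathbb Z)^N$. Every line $\theta+\mathbb R\omega$ enters this component at arbitrarily early and arbitrarily late times. An open set containing the $N$ coordinate circles through one point is spanning.

For $\Delta\ge0$, define the open set

$$G_\Delta=\{z:\ z+t\omega\in G\text{ for all }|t|\le\Delta/2\},\qquad G_0=G.$$

**Lemma 2.** *Let $\varphi=KF$ and $b_i=KA_i|\omega_i|$. The set $G_\Delta$ is spanning if $|\omega_i|\Delta\le\pi$ for all $i$ and*

$$\sum_i b_i\cos(\omega_i\Delta/2)-2\max_i b_i>1.\tag{3}$$

*Proof.* Let $z$ lie on the $i$th coordinate circle through the minimum point of $\dot\varphi$. For $|t|\le\Delta/2$,

$$\dot\varphi(z+t\omega)\le b_i-\sum_{j\ne i}b_j\cos\omega_jt<-1.\qquad∎$$

Condition (3) resembles the polygon inequality in Lagrange's problem of mean motion. The next lemma shows how a spanning set restricts the dynamics.

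**Lemma 3.** *Let $O\subset\mathbb T^N$ be nonempty and open. Let $\iota_\theta(s,t)$ be a locally constant integer function on $\{(\theta,s,t):s,t\in O_\theta\}$, such that*

$$\iota_\theta(s,t)+\iota_\theta(t,u)=\iota_\theta(s,u),\qquad \iota_{\theta+r\omega}(s-r,t-r)=\iota_\theta(s,t).$$

*Then, for $\theta\in\mathbb R^N$, one has $\iota_\theta(s,t)=0$ whenever $\theta+s\omega$ and $\theta+t\omega$ lie in the same component of $\tilde O$.*

*Proof.* A *numbering* at $\theta$ is a function $j:O_\theta\to\mathbb Z$ with $j(t)-j(s)=\iota_\theta(s,t)$. It is determined by its value at one time $t\in O_\theta$, and the same $t$ serves for all nearby $\theta$. Since $\iota$ is locally constant, the numberings form a covering space of $\mathbb R^N$.

This covering has a global section $j(\theta,t)$, which is locally constant. Consequently $j(\theta+r\omega,t-r)$ does not depend on $r$, and

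$$\iota_\theta(s,t)=j(\theta+t\omega,0)-j(\theta+s\omega,0).$$

The function $j(\cdot,0)$ is constant on each component of $\tilde O$. ∎

### 4.2 Types of attractors

Put $\kappa=\int_{\{|\dot\varphi|\le1\}}(1-\dot\varphi)\,d\mathrm{Leb}$.

**Theorem 1.** *Suppose that $G$ is spanning. For every $p>\max\varphi$:*

*(a) the limit set of every solution is nowhere regular;*

*(b) $\lambda\le0$ for almost every starting phase;*

*(c) $\sum_nD_n<\infty$ for all starting phases outside a set of measure at most $\kappa$.*

Part (a) uses semicontinuity and minimality to make a count constant. This device is familiar from the theory of invariant strips (see Jäger and Stark 2006).

*Proof of (a).* Suppose that $\mathcal A$ is regular over $V$, and take $X$ from Lemma 1. Every leaf enters $V$ at arbitrarily late times. Hence, near any phase and on any bounded time window, $X_\theta$ is a finite union of intervals with continuous endpoints. In particular, each point of $X_\theta$ continues continuously to nearby phases.

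For $s\le t$ in $X_\theta$, let $n_\theta(s,t)$ be the number of gaps between $s$ and $t$. This count is additive and locally bounded. It is the largest $n$ for which there is a chain

$$s<y_1<x_1<y_2<\cdots<y_n<t,\qquad x_i\in X_\theta,\quad y_i\notin X_\theta.\tag{4}$$

Such a chain persists under small changes, so the count is lower semicontinuous in $(\theta,s,t)$. A chain between $Ss$ and $St$ can be pulled back by $S$, because $S(X)=X$. Thus $n_\theta(Ss,St)\le n_\theta(s,t)$.

Define $c(\theta+t\omega)=n_\theta(St,t)$ on $X$. This function is bounded and lower semicontinuous. It is nondecreasing along leaves, since for $s\le t$

$$c(\theta+t\omega)-c(\theta+s\omega)=n_\theta(s,t)-n_\theta(Ss,St).\tag{5}$$

Its maximum is attained on a relatively open subset of $X$. By the continuation property, every leaf meets this subset at arbitrarily early times. Therefore $c$ is constant.

For large $k$,

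$$n_\theta(S^kt,s)+n_\theta(s,t)=kc.\tag{6}$$

Both terms are lower semicontinuous, so both are locally constant.

Now let $O=\mathbb T^N\setminus X$, and let $\iota_\theta(s,t)$ count, with sign, the components of $X_\theta$ between $s,t\in O_\theta$. If there are none, there are none for nearby arguments. Otherwise the first and last points $s',t'$ of $X_\theta$ between $s$ and $t$ vary continuously, and $|\iota_\theta(s,t)|=n_\theta(s',t')+1$. Thus Lemma 3 applies.

However, $O\supset G$ is spanning. One component of $\tilde O$ therefore contains two points of a line that are separated on that line by $\tilde X$. This contradicts Lemma 3.

*Proof of (b) and (c).* A nondecreasing function $g$ satisfies $\int_Yg'\le|g(Y)|$ for Borel sets $Y$. Apply this on long leaf segments and average over the phase. Since $T^n$ and $S$ have bounded displacement, the result is

$$\int_YD_n\,d\mathrm{Leb}\le\mathrm{Leb}(T^nY),\qquad \int_YS_z'(0)\,d\mathrm{Leb}(z)\le\mathrm{Leb}(SY).\tag{7}$$

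In particular $\int D_n\le1$. By the Borel–Cantelli lemma, $D_n\le n^2$ eventually, almost everywhere. This proves (b).

Let $Y_k$ be the set of phases whose $S$-orbit first enters $G$ at step $k\ge0$. The image of $T$ avoids $G$, so $T^nY_k\subset Y_{k+n}$. These sets are disjoint, and (7) gives $\sum_n\int_{Y_k}D_n\le1$. Hence $\sum_nD_n<\infty$ almost everywhere outside $\Lambda=\mathbb T^N\setminus\bigcup_kY_k$.

Since $S\Lambda\subset\Lambda$ and $\Lambda\cap G=\emptyset$, the second inequality in (7) gives $\int_\Lambda\dot\varphi\le0$. Also $\dot\varphi\ge-1$ on $\Lambda$. Therefore

$$\mathrm{Leb}(\Lambda)\le\int_\Lambda(1-\dot\varphi)\le\kappa.\qquad∎$$

### 4.3 Application to the astronomical forcing

Appendix 1 verifies the following bounds for $K=25$ kyr.

| Forcing | $\max\varphi$ | (3) holds with | $\kappa$ |
|---|---|---|---|
| 35 terms | $<110$ kyr | $\Delta=6$ kyr | $<0.13$ |
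| 3 terms | $<61$ kyr | $\Delta=2$ kyr | $<0.23$ |

Thus Theorem 1 applies at the published threshold $h_0=110$ and at every larger one. Under the 35-term forcing, infinitesimal perturbations decay summably for more than 87% of the starting phases.

## 5 Dynamical properties of the attractors

### 5.1 Sensitivity to the threshold

**Theorem 2.** *Suppose that $G_\Delta$ is spanning, and let $\max\varphi<p<p'$. Let $t_n$ and $t_n'$ be the terminations for $p$ and $p'$, with any common forcing phase $\theta$ and starting date. Then $t_n'-t_n>\Delta$ for infinitely many $n$.*

*Proof.* Suppose that $t_n'-t_n\le\Delta$ for all large $n$. Then the phases on $[t_n,t_n']$ avoid $G_\Delta$.

Let $S$ and $\bar t_n\in[t_n,t_n']$ be the backward map and the terminations for $(p+p')/2$. Let $X$ be the invariant set that Lemma 1 associates with this solution. With $\delta=(p'-p)/2$,

$$S_\theta(t_{n+1})=t_n-\delta,\qquad S_\theta(t_{n+1}')=t_n'+\delta.$$

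Choose an open set $U$ with $\tilde U$ connected and $\overline U\subset G_\Delta$. It is obtained by thickening $N$ paths in $\tilde G_\Delta$ that join one point to its basic lattice translates.

For all sufficiently small $v\in\mathbb R^N$, uniformly in $n$,

$$S_{\theta+v}^{-1}[t_n,t_n']\subset[t_{n+1},t_{n+1}'].$$

For small $v$ and large $n$, the phases $\theta+v+t\omega$ with $t\in[t_n,t_n']$ also avoid $U$. It follows that $\theta+v+\bar t_n\omega\notin S^kU$ for every $k\ge0$. The invariant set

$$B=\bigcap_l\overline{\bigcup_{k\ge l}S^kU}$$

is therefore disjoint from $X$.

Call a gap of $X_\theta$ *marked* if it meets $B_\theta$, and let $n_\theta(s,t)$ now count the marked gaps. It is the largest length of a chain (4) with $y_i\in B_\theta$. Because $X$ and $B$ are disjoint and compact, this count is locally bounded and upper semicontinuous. Because both are invariant, $n_\theta(Ss,St)=n_\theta(s,t)$.

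By (5), the corresponding function $c$ is constant along leaves. The set where it is maximal is compact and invariant, so it meets every leaf. Thus $c$ is constant, and (6) shows that $n_\theta(s,t)$ is locally constant.

Let $O\subset\mathbb T^N$ be the union of the marked gaps. Let $\iota_\theta(x,x')$ be the difference between the ranks of the marked gaps containing $x'$ and $x$.

To see that $O$ is open and $\iota$ is locally constant, let $\theta_i\to\theta$. Choose bounded $s_i,u_i\in X_{\theta_i}$ that enclose $x$ and $x'$ with a margin of one. Along a subsequence, maximal chains between $s_i$ and $u_i$ converge. The limit chain is maximal, because the count is locally constant. So $x$ shares its gap with a $B$-point of the limit chain. The closed segment joining these two points avoids $X$, and it still does after a small perturbation. The same holds for $x'$, which proves both claims.

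Since $B\subset O$, one has $S^kU\subset O$ for large $k$. The connected set $S^k\tilde U$ contains points of one line that are arbitrarily far apart. These points lie in different marked gaps, contrary to Lemma 3. ∎

### 5.2 Exponential synchronization

The vector $\omega$ is of *Roth type* if, for each $\delta>0$, there is $c>0$ such that $|n\cdot\omega|\ge c|n|^{-(N-1)-\delta}$ for all nonzero $n\in\mathbb Z^N$. Almost every vector has this property.

**Theorem 3.** *Let $\varphi=KF$ with $F$ as in (2). Let $\omega$ be of Roth type, and let $0<\beta<3(N-1)/(2N+2)$. There is $K_0$ such that, for every $K\ge K_0$ and every $p$ with*

$$1\le q:=p-K\max F\le K^\beta,$$

*the set $G$ is spanning, and the following hold for almost every $\theta$.*

*(a) There are finitely many solutions such that every solution approaches one of them, $(\hat t_n)$, at the rate $|t_n-\hat t_{n+k}|=O(K^{-n/(2N+2)})$ for some integer $k$.*

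*(b) Except for countably many starting dates, $D_n=O(K^{-n/(2N+2)})$. In particular $\lambda<0$.*

*(c) The limit sets belong to a finite list of nowhere regular sets that does not depend on $\theta$.*

For $N\ge6$ one can take $\beta>1$. With $\gamma$ and $d\ge1$ fixed, the theorem then covers any bounded range of thresholds $h_0>\gamma\max F$, for all sufficiently small growth rates $\eta$.

The proof compares blocks of doubling length, in the spirit of the avalanche principle of Goldstein and Schlag (2001). Contraction comes from convexity, as in Keller (1996). Convexity in the phase as well is what makes parameter exclusion unnecessary.

*Proof.* Put $\alpha=1/(N+1)$. The constants $c,C$ do not depend on $K$ or $q$, and $o(1)$ refers to $K\to\infty$, uniformly in $q$.

**Step 1: terminations occur near the maximum of $F$.** If $|n\cdot\omega|\ge c|n|^{-\tau}$ for all $n\neq0$, then every leaf segment of duration $Cr^{-\tau}$ is $r$-dense (Bourgain et al. 1998; Berti et al. 2003).

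Let $\psi=\max F-F$, so that $T(s)$ is the first $t$ with $t-q-K\psi(\theta+t\omega)\ge s$. Taking $r=K^{-\alpha}$ gives

$$q\le T(s)-s\le q+L,\qquad q\le t-S(t)\le q+L,\qquad L=K^{(N-1)\alpha+o(1)}.\tag{8}$$

Thus $K\psi\le L$ outside $G$. The complement of $G$ lies in a small ball, so $G$ is spanning.

Next, let $k\ne0$ be a vector of $(2\pi\mathbb Z)^N$ within a small distance $r$ of $\mathbb R\omega$. Siegel's lemma gives a nonzero integer vector $n\perp k$ with $|n|\le C|k|^{1/(N-1)}$. Then $|n\cdot\omega|\le C|n|r/|k|$, and the Roth condition yields

$$|k|\ge c_\delta\,r^{-(N-1)/(1+\delta)}\qquad\text{for every }\delta>0.\tag{9}$$

Continue each term $A_i(1-\cos y_i)$ of $\psi$ beyond $|y_i|=1$ by its quadratic Taylor polynomial. This gives a function $\Psi$ on $\mathbb R^N$ such that $\Psi(y)-c|y|^2$ is nonnegative and convex. Choose $\varepsilon=C\sqrt{L/K}=K^{-\alpha+o(1)}$ so that, for $v\perp\omega$,

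$$K\Psi(v+t\omega)\le2L\quad\Longrightarrow\quad|v|\le\varepsilon,\ \ |t|\le\varepsilon.\tag{10}$$

Let $\Sigma=\{v\perp\omega:|v|\le\varepsilon\}$. A *visit* is a date at which the phase lies in $\Sigma$. By (9), visits are at least $K^{(N-1)\alpha-o(1)}$ apart.

Discard the starting date of a solution and renumber, so that all $t_j$ with $j\ge0$ are terminations. Each lies within $\varepsilon$ of a visit $\tau_j$, whose phase is denoted by $v_j\in\Sigma$. These visits are distinct, since $q\ge1$.

**Step 2: convex branches.** Define the strictly concave function

$$\Phi_j(t)=t-q-K\Psi(v_j+(t-\tau_j)\omega),$$

and let $t_j^*$ be its maximum point. Since $\Phi_j(t_j^*)\ge\Phi_j(t_j)$, the value of $K\Psi$ at $t_j^*$ is at most $L+\varepsilon+|t_j^*-\tau_j|$. It is also at least $cK|t_j^*-\tau_j|^2$. For large $K$ it is therefore at most $2L$, and (10) gives $|t_j^*-\tau_j|\le\varepsilon$.

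Let $T_j$ be the inverse of the increasing part of $\Phi_j$, and let $S_j(x)=\max_{t\le x}\Phi_j(t)$. Then $T_j$ is increasing and convex, and

$$t_j=T_j(t_{j-1}),\qquad T_j(S_jx)=\min(x,t_j^*).$$

For a block of indices $[i,n]$, define two comparison sequences by

$$a_i=\tau_i-\varepsilon,\quad a_j=T_j(a_{j-1}),\qquad r_n^n=+\infty,\quad r_{j-1}^n=S_j(r_j^n).$$

They satisfy $\tau_j-\varepsilon\le a_j\le t_j\le r_j^n$. The first inequality follows inductively from (10), because $K\Psi$ equals $a_j-q-a_{j-1}\le L+2\varepsilon$ at $a_j$. Also $r_j^n$ is nonincreasing in $n$.

Call an index $j<n$ *$n$-safe* if $r_j^n\ge\tau_j+1$. Let $x_j$ denote either $a_j$ or $t_j$. Suppose that $u$ is $n$-safe and $x_u\le y_u\le r_u^n$. Then $y_j=T_j(y_{j-1})$ is defined up to $j=n$, and

$$0\le y_n-x_n\le(3\varepsilon)^{s+1}\,\frac{y_u-x_u}{r_u^n-x_u},\tag{11}$$

where $s$ is the number of $n$-safe indices in $(u,n)$.

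To prove (11), put $\xi_j=(y_j-x_j)/(r_j^n-x_j)$. The denominators are positive, because the one at $u$ is. Convexity gives

$$y_j-x_j\le\xi_{j-1}\,[\min(r_j^n,t_j^*)-x_j].$$

Hence $\xi_j\le\xi_{j-1}$ at every step. At an $n$-safe index, $\xi_j\le2\varepsilon(1-\varepsilon)^{-1}\xi_{j-1}$. Finally $y_n-x_n\le2\varepsilon\xi_{n-1}$, and (11) follows.

**Step 3: joining two blocks.** For $i\le m<n$, define the *slack* $g=r_m^n-a_m\ge0$, where the sequence $a$ starts at $i$. Suppose that $h\ge1$ indices in $[i,m)$ are $m$-safe but not $n$-safe. Then

$$g\le(3\varepsilon)^h.\tag{12}$$

Indeed, let $u$ be the first such index. If $r_j^n\ge t_j^*$ for some $j\in(u,m]$, then $r_{j-1}^n=r_{j-1}^m=\max\Phi_j$. This would give $r_u^n=r_u^m$, which is false. Hence $y_j=r_j^n$ satisfies $y_j=T_j(y_{j-1})$ on $(u,m]$. Now apply (11) with $x=a$ and with $m$ in place of $n$.

**Step 4: small slack is rare.** Shift time so that $\tau_m=0$, and write $v=v_m$. Then $v+\tau_j\omega=k_j+v_j$ for lattice vectors $k_j$, and

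$$\tau_j=k_j\cdot\omega/|\omega|^2,\qquad \Phi_j(t)=t-q-K\Psi(v+t\omega-k_j).$$

Call $(k_i,\dots,k_n)$, with the position of $m$ marked, an *itinerary*. For a fixed itinerary, regard $g$ as a function of $v$.

Each function $\Phi_j+cK|v|^2$ is jointly concave in $(v,t)$. Hence $T_j$ is jointly convex, and $S_j+cK|v|^2$ is jointly concave. Both are nondecreasing in the time variable. It follows that $a_m$ is convex in $v$, and that $g+cK|v|^2$ is concave on its convex domain.

On a line, the set $\{0\le g\le s\}$ therefore consists of at most two intervals, each of length at most $C\sqrt{s/K}$. By Fubini's theorem, its $(N-1)$-dimensional volume in $\Sigma$ is at most $C\varepsilon^{N-2}\sqrt{s/K}$.

Let $Z_l$ be the number of itineraries with $m-i\le l$ and $n-m\le l$ that are realized by some solution. Let $\Sigma(l,s)$ be the union of the sets $\{v\in\Sigma:0\le g\le s\}$ over these itineraries. The number

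$$(N-2)\alpha+\tfrac12=\frac{3(N-1)}{2N+2}$$

exceeds both $\beta$ and $(N-1)\alpha$. So there is $\zeta>0$ such that, for large $K$,

$$(q+L)\,\mathrm{vol}\,\Sigma(l,s)\le K^{-\zeta}Z_l\sqrt s.\tag{13}$$

Two bounds on $Z_l$ are needed:

$$Z_l\le K^{o(1)}\ \text{ for fixed }l,\qquad Z_l\le(lK)^{C\sqrt l}\ \text{ for all }l.\tag{14}$$

For the first, each increment $k_{j+1}-k_j$ lies within $2\varepsilon$ of $\mathbb R\omega$, and its time coordinate lies in $[q-2\varepsilon,q+L+2\varepsilon]$. By (9), there are at most $K^{o(1)}$ such lattice vectors.

For the second, put $h=\lceil\sqrt l\,\rceil$. The map $S_v(t)$ has Lipschitz constant $CK$. So $\Sigma$ is covered by $K^{Ch}$ balls, on each of which $S_v^e(t)$ varies by at most one, for every $t$ and every $e\le h$. Fix a ball, with centre $w$.

Suppose that $k_j$ is known. Then $t_j\in I=[\tau_j-\varepsilon,\tau_j+\varepsilon]$. Since $I\subset[S_wt,t]$ for $t=\max I$, all its images under $S_w$ have length at most $q+L\le K^2$. By monotonicity, $I$ splits into at most $hK^2+1$ intervals whose first $h$ images have length at most one.

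The interval containing $t_j$ determines $t_{j-1},\dots,t_{j-h}$ within three time units. By (9), it determines $k_{j-1},\dots,k_{j-h}$. At most $3\sqrt l$ such choices are needed. The block lengths and $k_n$ contribute a further factor $(lK)^C$. This proves (14).

**Step 5: most indices are safe.** Below, $l$ runs over powers of two. By (14), one can fix $l_0$ such that, for all large $K$,

$$\sum_{l>l_0}l^{-1/3}<\tfrac1{10},\qquad Z_l\,(3\varepsilon)^{l^{2/3}/2}\le1/l\quad(l>l_0).$$

Define on $\Sigma$ the function

$$f=(l_0+1)\,\mathbf 1_{\Sigma(l_0,2)}+\sum_{l>l_0}\mathbf 1_{\Sigma(l,\,(3\varepsilon)^{l^{2/3}})}.$$

By (13) and (14), $(q+L)\int_\Sigma f\to0$ as $K\to\infty$.

For almost every $\theta$, the ergodic theorem shows that the sum of $f$ over all visits grows at the rate $|\omega|(2\pi)^{-N}\int_\Sigma f$ per unit time. Fix such a $\theta$. The first $n$ terminations of a solution use distinct visits within a time $n(q+L)+O(1)$. Therefore, if $K_0$ is large, *every* solution on this leaf satisfies

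$$\sum_{m<n}f(v_m)\le n/10\qquad\text{for all large }n.\tag{15}$$

Divide the integers into blocks of length one. At each stage, delete either the even or the odd remaining division points, each choice having probability one half. Restrict the blocks to $[0,n]$; almost surely they eventually merge into one. A given interior point $m$ is deleted with probability $1/(2l)$ at the stage that joins blocks of length at most $l$.

Follow the number of indices that are not safe with respect to the right end of their block.

- Initially, $m$ fails to be $(m+1)$-safe only if its slack with $i=m$ is at most $2$. Then $v_m\in\Sigma(l_0,2)$.
- By (12), deleting $m$ at a stage $l\le l_0$ adds at most $l$ such indices, and adds none unless $v_m\in\Sigma(l_0,2)$.
- At a stage $l>l_0$ it adds at most $l^{2/3}$, unless $v_m\in\Sigma(l,(3\varepsilon)^{l^{2/3}})$. In that case it adds at most $l$.

The expected contribution of $m$ is thus at most $\frac1{10}+f(v_m)$. The final total is not random. By (15), for large $n$, at most $n/5$ indices below $n$ fail to be $n$-safe.

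Call $j$ *safe* if it is $n$-safe for all $n>j$. Let $n$ be large and $n'>2n$. There is an $n'$-safe index $m\in[n'/2,n')$, and then $r_j^{n'}=r_j^m$ for $j<m$. Repeating this replacement leads to some $m\in(n,2n]$. Hence at most $2n/5$ indices below $n$ fail to be $n'$-safe. Letting $n'\to\infty$ shows that at least $3n/5$ indices below $n$ are safe.

**Step 6: synchronization.** Let $u$ be safe and $y_u\in[t_u,t_u^*]$. Then $y_j=T_j(y_{j-1})$ lies in $[t_j,t_j^*]$ for all $j>u$. It is a true sequence of terminations, because $T(y_{j-1})\ge t_j$ and $\Phi_j$ is the true, increasing threshold function on $[t_j,t_j^*]$. By (11), for large $n$,

$$0\le y_n-t_n\le2(3\varepsilon)^{3n/5-u}(y_u-t_u),\qquad(3\varepsilon)^{3/5}\le K^{-\alpha/2}.\tag{16}$$

The analytic function $t+\varphi(\theta+t\omega)$ has countably many critical points, and $T$ is injective. Outside a countable set of starting dates, all $T^n$ are therefore differentiable and $t_u<t_u^*$. Letting $y_u\downarrow t_u$ in (16) proves (b).

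If two solutions use the same visit at safe indices, then (16) shows that both approach the solution starting at its peak $t_u^*$. The safe visits of each solution have lower density at least $3/[5(q+L)]$ in time, while all visits together have density at most one. Among more than $2(q+L)$ solutions, two must therefore share a safe visit. This proves (a).

Solutions that approach each other have the same limit set. The resulting finite family of limit sets is constant along a leaf, so by ergodicity it is constant almost everywhere. Its members are nowhere regular by Theorem 1. This proves (c). ∎

## 6 Discussion

The reset rule alone does not cause strangeness. A hyperbolic mode-locked cycle that avoids grazing persists as a smooth torus when a weak second frequency is added, even if $G$ is nonempty. Regular attractors become impossible once the forbidden phases wind around the torus in every direction. Three sufficiently strong astronomical terms of comparable size are enough for this.

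Theorems 1 and 2 follow from the same obstruction. In this model, they give a precise form to the link between strange geometry and parameter sensitivity that Mitsui and Aihara conjectured. Under the 35-term forcing, an arbitrarily small error in the threshold shifts infinitely many terminations by more than 6 kyr. The theorem does not bound the waiting time for the first such shift.

## 7 Conclusion

Under the astronomical forcing, every attractor of the Huybers model is strange, and typical orbits are nonchaotic. This holds at the published parameter values and for all larger thresholds. For slow ice growth and almost every frequency vector, the exponent is strictly negative and synchronization is exponential throughout an open set of parameters.

Three questions remain open. First, $K_0$ was not made explicit, so at $K=25$ kyr the proved stability statements are Theorem 1(b) and (c), rather than $\lambda<0$. Second, nowhere regularity does not assert discontinuity at almost every phase, or a fractional dimension. Third, the four smooth models in which Mitsui and Aihara observed SNAs are not covered by these proofs.

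## Appendix 1: Constants for the insolation formula

The amplitudes are $A_i=(s_i^2+c_i^2)^{1/2}/a_0$, with $s_i,c_i,\omega_i$ from Table 3 of Mitsui and Aihara (2014). The scale $a_0$ is $23.58$ W/m² for 35 terms, and $18.3$ W/m² for the terms $i=1,3,4$. The unscaled amplitudes sum to less than $103.7$ and $44.1$ W/m², respectively. This gives the bounds on $\max\varphi$.

For $K=25$ kyr, the leading values of $b_i$ are as follows.

| $i$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $\omega_i$ [rad/kyr] | 0.2649 | 0.2802 | 0.3311 | 0.1532 | 0.3280 | 0.3262 |
| $b_i$, 35 terms | 5.148 | 4.796 | 4.907 | 1.912 | 3.576 | 1.591 |
| $b_i$, 3 terms | 6.634 | – | 6.323 | 2.463 | – | – |

All frequencies are below $0.44$ rad/kyr, and $b_1$ is the largest $b_i$. For 35 terms and $\Delta=6$, the first six terms show that the left side of (3) exceeds $14.0-10.3>1$. For three terms and $\Delta=2$, it exceeds $14.8-13.3>1$.

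By symmetry, $\kappa=\mathrm{Leb}\{|\dot\varphi|\le1\}$. The characteristic function of $\dot\varphi$ is $\prod_iJ_0(b_is)$, so Fourier inversion gives

$$\kappa\le\frac2\pi\int_0^\infty\prod_i|J_0(b_is)|\,ds.$$

Use the classical bounds $|J_0(x)|\le\min(1,\sqrt{2/(\pi x)})$ for $x>0$, and $|J_0(x)|\le e^{-x^2/4}$ for $0\le x\le2.4$. Keeping $\nu\ge3$ factors and splitting the integral at $s_0\le2.4/b_1$ gives

$$\kappa\le\frac2\pi\left[\sqrt{\frac{\pi}{\sum b_i^2}}+\frac{(2/\pi)^{\nu/2}\,s_0^{1-\nu/2}}{(\nu/2-1)\sqrt{\prod b_i}}\right].$$

With $\nu=6$ and $s_0=0.46$, the bracket is below $0.185+0.017$, so $\kappa<0.13$. For three terms and $s_0=0.36$, it is below $0.187+0.167$, so $\kappa<0.23$.

These inequalities are strict, so they hold for all rationally independent vectors near the tabulated one. The table itself contains combination tones, such as $\omega_{31}=\omega_1+\omega_4$. If such relations are kept, the forcing lives on a smaller torus. The set $G$ is still spanning there, provided that $\theta_1,\dots,\theta_5$ are among the coordinates, because the proof of Lemma 2 applies with

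$$\sum_{i\le5}b_i-2b_1-\sum_{i\ge6}b_i>20.3-10.3-8.4>1.$$

Only the values of $\Delta$ and $\kappa$ given above use the independence of all the phases.
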